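\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\bra}[1]{\left\langle#1\right|}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Herm}{\operatorname{Herm}}
\newcommand{\Um}{\mathrm U(m)}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\eps}{\varepsilon}

\title{A complete spectral invariant in quantum linear optics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spectra of certain matrices that depend linearly on a photonic state are conserved by passive interferometers. They are known to give necessary conditions for state preparation and lower bounds on its error. We prove that an invariant of this kind also gives a sufficient condition and an upper bound. For any numbers of photons and modes there is one finite Hermitian matrix, linear in the density matrix, such that two pure or mixed states are connected by an interferometer if and only if their matrices have the same spectrum. Moreover, the distance between the two spectra lies between $D/2$ and $D$, where $D$ is the least Hilbert--Schmidt error that an interferometer can achieve. The constant $1/2$ is independent of the size of the system and cannot be replaced by any number above $1/\sqrt2$. Polynomial invariants admit no such estimate: for $n$ photons they can all differ by only $O(D^{2n-1})$. The result follows from a theorem valid for every representation of a compact Lie group. Its proof does not bound the size of the matrix.
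\end{abstract}

\section{Introduction}

An interferometer made of beam splitters and phase shifters has far fewer parameters than a state of several photons in its modes. Most targets therefore cannot be reached from a given input. One wants to know which ones can, and how closely the others can be approached. Both questions concern the number
\begin{equation}
D(\rho,\sigma)=\min_{S\in\Um}\|\varphi(S)\rho\,\varphi(S)^\dagger-\sigma\|_2 ,
\end{equation}
where $\varphi(S)$ is the multiphoton unitary with scattering matrix $S$ and $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

Parellada, Gimeno i Garcia, Moyano-Fern\'andez and Garcia-Escartin \cite{PGMG} approach this problem through linear maps of $\rho$ that commute with the optical evolution. The spectra of the resulting matrices are conserved, and their differences bound $D$ from below. Some of these invariants have been measured \cite{Rodari}. Whether invariants of this type can also give sufficient conditions is left open in \cite{PGMG}. A similar question was raised for the earlier invariants of \cite{MRO}.

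Draux \emph{et al.}\ \cite{Draux} showed, non-constructively, that finitely many polynomial invariants decide whether $D=0$ for pure states. Their result does not estimate $D$. Francalanci \emph{et al.}\ \cite{Fran} obtained the optimal fidelity for pure two-photon states, and a one-sided bound for more photons. From three photons onwards the problem is at least as hard as graph isomorphism \cite{GJMM}.

In this article we show that, for states of at most $n$ photons in $m$ modes, there is a single matrix $\cL(\rho)$, linear in $\rho$, whose ordered eigenvalues satisfy
\begin{equation}\label{eq:main}
\tfrac12D(\rho,\sigma)\le\max_i\big|\lambda_i(\cL(\rho))-\lambda_i(\cL(\sigma))\big|\le D(\rho,\sigma).
\end{equation}
The same matrix serves all inputs and all targets.

The proof applies to any compact Lie group, so it also covers, for example, local unitary equivalence. Invariants with two-sided Lipschitz bounds have been studied in signal processing. For finite groups they are obtained by sorting inner products along an orbit \cite{CIMP,BT}. For compact groups, bi-Lipschitz embeddings of the orbit space into a Hilbert space exist by \cite{BDMQV,CIM}, with a distortion that depends on the representation, and in general they cannot be smooth \cite{CIM}. Ranks of linear matrix pencils are known to separate tuples of matrices up to similarity \cite{DKMV}. What is new here is that eigenvalues of finitely many linear matrices suffice for every compact group, with an absolute constant.

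Section \ref{sec:prelim} collects the tools and Section \ref{sec:inv} proves \eqref{eq:main}. Section \ref{sec:ex} gives examples on which earlier invariants fail, and limits the constant. Section \ref{sec:approx} treats fidelities and heralded preparation, and Section \ref{sec:disc} discusses what remains open.

\section{Mathematical preliminaries}\label{sec:prelim}

\subsection{Covariants and pencils}

Let $G$ be a compact Lie group with Lie algebra $\fg$. A \emph{module} is a finite-dimensional real or complex inner product space on which $G$ acts by linear isometries. The orbit distance on a real module $V$ is $d(x,y)=\min_g|x-gy|$. In optics, $G=\Um$, the module $V$ consists of the Hermitian operators on the space of at most $n$ photons, and $d=D$.

A \emph{covariant} is an equivariant map between modules that is polynomial in real coordinates. A \emph{pencil} is a linear covariant $L:V\to\Herm(W)$, where $W$ is a complex module, so that $L(gv)=gL(v)g^{-1}$. The tangent map and the maps $P_k$ of \cite{PGMG} are pencils. We list eigenvalues in decreasing order and put
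\[
\|L\|=\max_{|v|=1}\|L(v)\|,\qquad \Delta_L(x,y)=\max_i|\lambda_i(L(x))-\lambda_i(L(y))|,
\]
with the operator norm on $\Herm(W)$. Equivariance and Weyl's inequality give
\begin{equation}\label{eq:weyl}
\Delta_L(x,y)\le\|L\|\,d(x,y).
\end{equation}
A basic example is the \emph{arrow pencil} $v\mapsto\left(\begin{smallmatrix}0&v^\dagger\\v&0\end{smallmatrix}\right)$ on $\mathbb C\oplus V_{\mathbb C}$. It has norm one, and its non-zero eigenvalues $\pm|v|$ are simple.

The value and derivative of a covariant at one point can be prescribed. We write $Y^H$ for the vectors of $Y$ fixed by a subgroup $H$.

\begin{lemma}\label{lem:jet}
Let $V'$ and $Y$ be real modules, and let $\zeta\in V'$ have stabilizer $H$.
\begin{enumerate}
\item[(a)] Every vector of $Y^H$ is the value at $\zeta$ of a covariant $V'\to Y$.
\item[(b)] Every $H$-equivariant linear map $A:V'\to Y$ vanishing on $\fg\zeta$ is the derivative at $\zeta$ of a covariant $\Phi$ with $\Phi(\zeta)=0$.
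\item[(c)] If the range of $A$ is orthogonal to $Y^H$, then $\Phi$ can be chosen to vanish at all $H$-fixed points near $\zeta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N=(\fg\zeta)^\perp$, $y\in Y^H$ and $A\in\operatorname{Hom}_H(N,Y)$. By the equivariant tubular neighbourhood theorem \cite{Bredon}, the formula $g(\zeta+v)\mapsto g(y+Av)$, for small $v\in N$, defines a smooth equivariant map near $G\zeta$. Extend it with an invariant cutoff, approximate it in $C^1$ on a large ball by polynomials, and average these over $G$. This shows that the pairs $(f(\zeta),df_\zeta|_N)$ arising from covariants $f$ are dense in $Y^H\oplus\operatorname{Hom}_H(N,Y)$. They form a linear subspace, so they exhaust it. If $f(\zeta)=0$, then $df_\zeta$ vanishes on $\fg\zeta$. This proves (a) and (b).

For (c), take covariants $f_1,\dots,f_q$ whose values at $\zeta$ form an orthonormal basis of $Y^H$. Replace $\Phi(p)$ by its component orthogonal to all the $f_i(p)$, multiplied by their Gram determinant. By Cramer's rule this is a covariant, and it has the same value and derivative at $\zeta$. It vanishes at an $H$-fixed point $p$ near $\zeta$, because there the $f_i(p)$ span $Y^H$, which contains $\Phi(p)$.
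\end{proof}

\subsection{Isolated eigenvalues}

We shall argue by compactness, taking limits along an ultrafilter on an index set. Points, eigenvalues and scales are families depending on the index, and a statement about them is true if it holds on a set of the ultrafilter. Bounded families then have limits, and families with finitely many values are constant. For positive families, either $a=o(b)$ or $b=O(a)$. We write the latter as $a\gtrsim b$, and $a\asymp b$ means $a\gtrsim b\gtrsim a$. \emph{Groups, modules, covariants and pencils never depend on the index.}

An eigenvalue $\lambda$ of $L(a)$, possibly multiple, is \emph{$r$-isolated} if its distance to the rest of the spectrum is $\gtrsim r$. Its \emph{differential} is the linear map $B$ that sends $v$ to the compression of $L(v)$ to the limit of the eigenspace. We compare differentials after a unitary identification of their spaces. A simple eigenvalue has a differential $\ip e\cdot$, and we call $e$ its \emph{gradient}. We use three facts.

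\begin{itemize}
\item[(P)] \emph{Perturbation} \cite{Kato}. If $v=o(r)$, the eigenvalues of $L(a+v)$ in the positions that $\lambda$ occupied are $\lambda+\lambda_i(B(v))+o(|v|)$. Suppose also that $v/|v|\to z$, and that $\psi$ is a unit eigenvector of $B(z)$ for a simple eigenvalue. Then the corresponding eigenvalue of $L(a+v)$ is simple and $|v|$-isolated, with differential $\psi^\dagger B(\cdot)\psi$.

\item[(C)] \emph{Congruence.} Call an $r$-isolated eigenvalue \emph{null} if it is zero, or if it is simple and $o(r)$. Let $A$ have a null eigenvalue with limit eigenspace $K$, and let $T$ and $T^{-1}$ be bounded. Then $T^\dagger AT$ has a null eigenvalue with limit eigenspace $(\lim T)^{-1}K$. Indeed, by Ostrowski's theorem \cite{HJ} the congruence multiplies each ordered eigenvalue by a number between the extreme eigenvalues of $T^\dagger T$, and $T^\dagger AT$ is $o(r)$ on the image of the old eigenspace under $T^{-1}$.

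\item[(S)] \emph{Sums.} Let $\alpha,\alpha'$ be $r$-isolated eigenvalues of $A,A'$. For all but finitely many real $\theta$, the eigenvalue $\alpha+\theta\alpha'$ of $A\otimes1+\theta\,1\otimes A'$ is $r$-isolated and has the product eigenspace. Indeed, any other pair of eigenvalues satisfies $\beta-\alpha+\theta(\beta'-\alpha')=o(r)$ for at most one $\theta$.
\end{itemize}

\subsection{Eigenvalues as variables}

Eigenvalues of pencils can be used as additional variables in another pencil. Below, $G$ acts trivially on $\mathbb R^l$.

\begin{lemma}\label{lem:var}
Let $\tau_1,\dots,\tau_l$ be simple $r$-isolated eigenvalues at $a$ of pencils $\Sigma_1,\dots,\Sigma_l$ on $V$, with gradients $e_1,\dots,e_l$. Let $L$ be a pencil on $V\oplus\mathbb R^l$ that has an $r$-isolated eigenvalue $\lambda$ at $(a,\tau)$, with differential $B$. Suppose that $\|L(v,u)\|\le C$ whenever $|v|\le1$ and $|u_i|\le\|\Sigma_i\|$. Then, for every $\eps>0$, some pencil on $V$ of norm at most $C+\eps$ has an $r$-isolated eigenvalue at $a$ whose differential is within $\eps$ of $v\mapsto B(v,\ip{e_1}v,\dots,\ip{e_l}v)$.
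\end{lemma}
\begin{proof}
Write $L(v,u)=L(v,0)+\sum_iu_iC_i$. For $\kappa\in\mathbb R^l$ consider the pencil
\[
L(v,0)\otimes1+\sum_i(C_i+\kappa_i)\otimes\Sigma_i(v),
\]
where each $\Sigma_i$ acts on its own tensor factor. Diagonalizing the $\Sigma_i(v)$ splits it into blocks $L(v,\tau')+\kappa\cdot\tau'$, one for each tuple $\tau'$ of their eigenvalues. Its norm is therefore at most $C+O(|\kappa|)$.

At $v=a$, any $\tau'\ne\tau$ has $|\tau'-\tau|\gtrsim r$. Given an eigenvalue $\lambda'$ of $L(a,\tau')$, two solutions $\kappa$ of $\lambda'-\lambda+\kappa\cdot(\tau'-\tau)=o(r)$ differ by a vector orthogonal to $\lim(\tau'-\tau)/|\tau'-\tau|$. Hence $\lambda+\kappa\cdot\tau$ is $r$-isolated, and occurs only in the block $\tau$, for $\kappa$ outside finitely many hyperplanes. Compressing to its eigenspace gives the stated differential up to $O(|\kappa|)$. Take $\kappa$ small.
\end{proof}

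\section{Invariants}\label{sec:inv}

We first find a good pencil for one pair of orbits. The main difficulty is to make finitely many pencils serve all pairs, because two orbits can approach each other while approaching points with larger symmetry at several different rates. We separate these rates, treat the smallest one as a single pair for a subgroup, and lift the resulting pencil to $G$ with almost no increase in norm.

\subsection{One pair of orbits}

\begin{lemma}\label{lem:pair}
Let a compact Lie group $H$ act on $M\oplus N$, trivially on $M$ and with $N^H=0$. Let $X,Y\in M\oplus N$ and $0<c<\sqrt{3/11}$. There are $e\in M$ and an $H$-pencil $B$ on $N$, with $|e|^2+\|B\|^2\le1$, such that $L=\ip e\cdot+B$ satisfies $\Delta_L(X,Y)\ge c\,d(X,Y)$. This remains true if $B$ is padded with a zero block.
\end{lemma}
\begin{proof}
We may assume $d=d(X,Y)>0$. Suppose first that $M=0$, and let $R=|X|\ge R'=|Y|$. The average of $\ip{hX}Y$ over $H$ is zero, so $\max_h\ip{hX}Y=RR'(1-\nu^2)$ for some $\nu\in[0,1]$. We take $\nu=0$ if $R'=0$. Then
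\begin{equation}\label{eq:cos}
d^2=(R-R')^2+2RR'\nu^2\le(R-R')^2+\tfrac83\big(\tfrac{\sqrt3}2R\nu\big)^2 .
\end{equation}
The largest eigenvalue of the arrow pencil gives the difference $R-R'$. For $\nu>0$ we construct a pencil of norm at most one that gives almost $\frac{\sqrt3}2R\nu$.

For $w\in N$, let $\alpha=\ip wY/R'$ and let $w_\perp$ be the component of $w$ orthogonal to $Y$. Put
\[
b(w)=\begin{pmatrix}-\nu\alpha&w_\perp^\dagger\\w_\perp&0\end{pmatrix},\qquad\text{so that}\qquad
\|b(w)\|\le\frac{|\alpha|+\sqrt{4|w|^2-3\alpha^2}}2\le\frac{2|w|}{\sqrt3}.
\]
Let $\cP\subset L^2(H)$ be a finite-dimensional space stable under left translations. Let $\cP'$ be spanned by the products of its elements with the matrix coefficients of $N$. Define $B_0(w)$ as multiplication by $b(h^{-1}w)$, compressed to $\cP\oplus(\cP'\otimes N_{\mathbb C})$. With $H$ acting by left translations, $B_0$ is a pencil of norm at most $2/\sqrt3$.

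For $\lambda>0$, the lower diagonal block of $B_0(w)-\lambda$ is negative definite. Its Schur complement is the compression to $\cP$ of multiplication by $q_\lambda(h^{-1}w)/\lambda$, where
\[
q_\lambda(w)=|w_\perp|^2-\nu\lambda\alpha-\lambda^2 .
\]
Thus, for $i=\dim\cP$, we have $\lambda_i(B_0(w))\ge\lambda$ exactly when this compression is positive semidefinite.

On the orbit of $X$ we have $\alpha=R\beta$ with $-1\le\beta\le1-\nu^2$, so $q_{R\nu}=R^2(1+\beta)(1-\nu^2-\beta)\ge0$. Hence $\lambda_i(B_0(X))\ge R\nu$. On the other hand, $q_\eps(Y)<0$ for every $\eps>0$. By the Peter--Weyl theorem we can choose $\cP$ to contain a function so concentrated near the identity that $\lambda_i(B_0(Y))<\eps$. Padding with zeros affects neither inequality.

By \eqref{eq:cos}, one of $R-R'$ and $\frac{\sqrt3}2R\nu$ is at least $\sqrt{3/11}\,d$. So either the arrow pencil or $\frac{\sqrt3}2B_0$ is a pencil $B_1$ with $\|B_1\|\le1$ and $\lambda_i(B_1(X))-\lambda_i(B_1(Y))\ge cd$ for some $i$.

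For general $M$, apply this to the components in $N$, exchanging $X$ and $Y$ if necessary, and let $d_N$ be their orbit distance. Take $e=(X_M-Y_M)/d$ and $B=d_NB_1/d$. The $i$-th eigenvalues then differ by at least $(|X_M-Y_M|^2+cd_N^2)/d\ge cd$.
\end{proof}

\subsection{Separation of scales}\label{sec:scales}

Let $(x,y)$ be a family of pairs in $V$ with $t=|x-y|=d(x,y)>0$. We decompose $x$ recursively, starting from $H_0=G$, $N_0=V$ and $x_{-1}=0$.

Suppose that $x=x_{j-1}+v_j$, where $x_{j-1}$ is fixed by $H_j$ and $v_j$ lies in the $H_j$-module $N_j$. If $v_j=O(t)$, we stop and put $k=j$. Otherwise let $z_j=\lim v_j/|v_j|$, and let $H_{j+1}$ be its stabilizer in $H_j$. Split orthogonally
\begin{equation}\label{eq:split}
N_j=\fh_jz_j\oplus M_j\oplus N_{j+1},
\end{equation}
where $M_j$ consists of all $H_{j+1}$-fixed vectors of $N_j$ orthogonal to $\fh_jz_j$. Note that $z_j\in M_j$. Apply to both $x$ and $y$ an element $h\in H_j$ that maximizes $\ip{hv_j}{z_j}$. This keeps the limit $z_j$ and makes $v_j$ orthogonal to $\fh_jz_j$. Write $v_j=u_j+v_{j+1}$ with $u_j\in M_j$ and $v_{j+1}\in N_{j+1}$, and put
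\[
x_j=x_{j-1}+u_j,\qquad r_j=|u_j| .
\]
Then $u_j/r_j\to z_j$, both $v_{j+1}$ and $t$ are $o(r_j)$, and $x_j$ is fixed by $H_{j+1}$. The process ends because $\dim N_j$ decreases. We write $\pi_j$ for the orthogonal projection onto $N_j$, and set $r_{-1}=\infty$.

\begin{prop}\label{prop:lift}
Let $-1\le j<k$ and let $E$ be a complex $G$-module. Let $e\in M_0\oplus\dots\oplus M_j$ and let $B:N_{j+1}\to\Herm(E)$ be an $H_{j+1}$-pencil, with $|e|^2+\|B\|^2\le1$. For every $\eps>0$, some $G$-pencil on $V$ of norm at most $1+\eps$ has an $r_j$-isolated eigenvalue at $x_j$ whose differential is within $\eps$ of $\ip e\cdot+B\pi_{j+1}$.
\end{prop}

\begin{proof}
For $j=-1$, take $B$ itself. Let $j\ge0$, and assume the statement and the constructions below at all earlier levels.

\medskip\noindent\emph{Step 1: the radial direction.}
Let $e'\in M_0\oplus\dots\oplus M_{j-1}$ and $\beta\in\mathbb R$ satisfy $|e'|^2+\beta^2\le1$. Apply the statement at level $j-1$ to $e'$ and $\beta$ times the arrow pencil of $V$, restricted to $N_j$. If $\beta=0$, use the $1\times1$ zero pencil instead. Now move from $x_{j-1}$ to $x_j$ by (P). We obtain a pencil of norm at most $1+\eps$ with a simple $r_j$-isolated eigenvalue at $x_j$, whose gradient is as close as we like to $e'+\beta z_j$.

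For $e'=0$ and $\beta=1$, the two non-zero eigenvalues of the arrow pencil give two such eigenvalues, and their difference is $\asymp r_j$. Fix one pencil of this kind at each level $i\le j$. Let $\tau(w)$ list the two corresponding ordered eigenvalues of each of these pencils at $w$, and let $s_i(w)$ be the difference at level $i$. These functions are Lipschitz, and $x_j-x_i=o(r_i)$ for $i<j$. So all entries of $\tau(x_j)$ are simple and $r_j$-isolated, and $s_i(x_j)\asymp r_i$.

\medskip\noindent\emph{Step 2: coordinates at scale $r_j$.}
We now treat $w$ and $s=(s_0,\dots,s_j)$ as independent variables, and put $\xi_j=(x_j,s(x_j))$. We construct equivariant rational maps $F_i(w,s_0,\dots,s_{i-1})$ with values in $V$, beginning with $F_0=w$, such that
\begin{equation}\label{eq:F}
F_i(\xi_{i-1})=0,\qquad dF_i(\dot w,\dot s)\to\pi_i\dot w\quad\text{at all points }\xi_{i-1}+o(r_{i-1}).
\end{equation}
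Suppose this is done for $i\le j$, and let $p_j=(F_0/s_0,\dots,F_j/s_j)\in V^{j+1}$. Integrating \eqref{eq:F} gives $F_i=u_i+o(r_i)$ at all points $\xi_j+o(r_j)$. At these points $p_j$ therefore tends to
\[
\zeta=(c_0z_0,\dots,c_jz_j),\qquad c_i>0,
\]
whose stabilizer is $H:=H_{j+1}$.

Let $\Phi$ be a covariant with $\Phi(\zeta)=0$. Since $s_j/s_i\to0$ for $i<j$, the derivative of $s_j\Phi(p_j)$ at the same points tends to
\[
d\Phi_\zeta(0,\dots,0,\ \pi_j\dot w-c_jz_j\dot s_j).
\]
Let $A$ be an $H$-equivariant linear map from $N_j$ to a $G$-module $Y$, vanishing on $z_j$ and on $\fh_jz_j$. View $N_j$ inside the last summand of $V^{j+1}$. It meets $\fg\zeta$ exactly in $\fh_jz_j$. So $A$ has an $H$-equivariant extension with the same range that vanishes on $\fg\zeta$. Lemma \ref{lem:jet}(b) gives $\Phi$ such that $P=s_j\Phi(p_j)$ satisfies
\begin{equation}\label{eq:P}
P=o(r_j),\qquad dP(\dot w,\dot s)\to A\pi_j\dot w\quad\text{at all points }\xi_j+o(r_j).
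\end{equation}
If $A$ also vanishes on $M_j$, its range is orthogonal to $Y^H$. Since $p_j(\xi_j)$ is $H$-fixed, Lemma \ref{lem:jet}(c) then gives $P(\xi_j)=0$ exactly. The choice $A=\pi_{j+1}$ defines $F_{j+1}$.

\medskip\noindent\emph{Step 3: pencils of uncontrolled norm.}
Let $\Phi$ be any covariant with Hermitian values. Appendix \ref{app} shows that $P=s_j\Phi(p_j)$ is a Schur complement of a pencil in $(w,s)$:
\begin{equation}\label{eq:schur}
L=\begin{pmatrix}L_0&b^\dagger\\b&Z\end{pmatrix},\quad P=L_0-b^\dagger Z^{-1}b,\quad Z^{-1}=O(1/r_j)\ \text{ and }\ Z^{-1}b=O(1)\ \text{ at }\xi_j .
\end{equation}
Thus $L(\xi_j)$ is congruent to $P\oplus Z$ through a matrix that is bounded, as is its inverse. With $J=\left(\begin{smallmatrix}1\\-Z^{-1}b\end{smallmatrix}\right)$ we also have $dP=J^\dagger(dL)J$. Replacing $(b,Z)$ by $(Rb,R^2Z)$, for a large constant $R$, leaves $P$ unchanged and brings $\lim J$ as close as we like to the inclusion.

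By (C), a null eigenvalue of $P(\xi_j)$ with limit eigenspace $K$ gives one of $L(\xi_j)$ with limit eigenspace $(\lim J)K$. If $K$ is the whole space of $P$, the differential is $\lim dP$ multiplied on both sides by $\lim(J^\dagger J)^{-1/2}$. We obtain pencils with the following null eigenvalues at $\xi_j$.
\begin{enumerate}
\item[(i)] For $e''\in M_j$ orthogonal to $z_j$, a simple one with differential arbitrarily close to $\ip{e''}{\dot w}$. Take $A=\ip{e''}\cdot$ in \eqref{eq:P}.
\item[(ii)] One with differential arbitrarily close to $B\pi_{j+1}\dot w$. Take $A=B\pi_{j+1}$, for which $P(\xi_j)=0$.
\item[(iii)] For an $H$-fixed unit vector $\phi$ in a complex $G$-module $\cP$, a simple zero eigenvalue of a pencil $Q$ on some $\cP\oplus\cP'$, with limit eigenvector $\hat\phi$ arbitrarily close to $\phi$. Take $\Phi=|f|^2-ff^\dagger$, where $f$ is a covariant with $f(\zeta)=\phi$.
\end{enumerate}
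The differentials in (i) and (ii) are exactly independent of $\dot s$. Since $s$ is linear in $\tau$, we regard all three as pencils in $(w,\tau)$.

\medskip\noindent\emph{Step 4: reduction of the norm.}
Let $\Sigma$ be a pencil on $V$ with $\|\Sigma\|\le C$, having a simple $r_j$-isolated eigenvalue $\mu$ at $x_j$ with gradient $\hat e$. Let $L$ be a pencil from (i) or (ii), with null eigenvalue $\lambda$ and differential $B'$. Suppose that $\|\ip{\hat e}\cdot+B'\|\le C$. We claim that some pencil on $V$ of norm at most $C+3\eps$ has an $r_j$-isolated eigenvalue at $x_j$ with differential arbitrarily close to $\ip{\hat e}\cdot+B'$.

By (S), choose $\theta<1$ close to one so that $\mu+\theta\lambda$ is an $r_j$-isolated eigenvalue of $L_1=\Sigma\otimes1+\theta\,1\otimes L$. Let $W$ be the space of $L_1$ and let $K\subset W$ be the limit eigenspace. It is $H$-stable because $x_j$ is $H$-fixed.

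Let $\Omega$ be the compact $G$-stable set on which $|w|\le1$ and each $|\tau_i|$ is at most the norm of the pencil defining $\tau_i$. On $\Omega$, the compression of $L_1$ to $K$ is $\ip{\hat e}w+\theta B'(w)$. This has norm at most $C$ by convexity, since $|\hat e|\le C$. Let $\Gamma_0$ equal $1$ on $K$ and a constant $R\ge1$ on $K^\perp$. For large $R$, a Schur complement shows that $\pm L_1\le C+\eps\Gamma_0$ on $\Omega$. Equivariance then gives
\begin{equation}\label{eq:dom}
\pm L_1\le C+\eps\,g\Gamma_0g^{-1}\quad\text{on }\Omega,\text{ for all }g\in G.
\end{equation}

The operator $\Gamma_0$ commutes only with $H$, so we attach a reference frame. By Peter--Weyl, there is a unit function $\phi\in L^2(G)$ that is fixed by left translations by $H$, is as concentrated near $H$ as we like, and lies in a finite-dimensional submodule $\cP$. Take $Q$ from (iii). Define $\Gamma$ on $W\otimes\cP\subset L^2(G;W)$ as the compression of multiplication by $g\Gamma_0g^{-1}$, and on $W\otimes\cP'$ as the constant $R$. Then $\Gamma\ge1$, it commutes with $G$, and \eqref{eq:dom} gives $\pm L_1\otimes1\le C+\eps\Gamma$ on $\Omega$. Since $g\Gamma_0g^{-1}=\Gamma_0$ for $g\in H$, the compression $\Gamma_1$ of $\Gamma$ to $K\otimes\hat\phi$ can be made arbitrarily close to $1$.

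Treat $\mu$ as one more variable, and define the pencil
\begin{equation}\label{eq:L2}
L_2(w,\tau,\mu)=\mu+\Gamma^{-1/2}\big[(L_1-\mu)\otimes1+\eta\,1\otimes Q\big]\Gamma^{-1/2}.
\end{equation}
Take $\eta>0$ so small that $\eta\|Q(w,\tau)\|\le\eps$ on $\Omega$. For $(w,\tau)\in\Omega$ and $|\mu|\le C$,
\[
\pm\Gamma^{1/2}L_2\Gamma^{1/2}\le C(\Gamma-1)+(C+\eps\Gamma)+\eps\le(C+2\eps)\Gamma ,
\]
so $\|L_2(w,\tau,\mu)\|\le C+2\eps$.

At $w=x_j$, with $\tau$ and $\mu$ taking their values there, (S) lets us choose $\eta$ so that the bracket in \eqref{eq:L2} has the null eigenvalue $\theta\lambda$ with limit eigenspace $K\otimes\hat\phi$. By (C), $L_2$ has an $r_j$-isolated eigenvalue with limit eigenspace $\Gamma^{1/2}(K\otimes\hat\phi)$. Its differential is
\[
\dot\mu+\Gamma_1^{-1/2}\big[\ip{\hat e}{\dot w}-\dot\mu+\theta B'(\dot w)+O(\eta)\big]\Gamma_1^{-1/2}.
\]
Lemma \ref{lem:var} removes the variables $\tau,\mu$ and substitutes $\dot\mu=\ip{\hat e}{\dot w}$. This proves the claim. The parameters were chosen in the order $\theta,R,\phi,Q,\eta$.

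\medskip
To finish, write $e=e'+\beta z_j+e''$, with $e'$ as in Step 1 and $e''$ as in (i). Step 1 gives a simple eigenvalue with gradient close to $e'+\beta z_j$. Step 4 with (i) gives a simple eigenvalue with gradient close to $e$. Step 4 with (ii) then gives a differential close to $\ip e\cdot+B\pi_{j+1}$. By orthogonality these three maps have norm at most one, so $C$ can be taken arbitrarily close to one each time.
\end{proof}

The repeated rescaling in Step 2 is in the spirit of Kirwan's blow-ups along strata of large symmetry \cite{Kirwan}. The use of $L^2(G)$ in Step 4 to make an asymmetric operator invariant is the standard construction of a quantum reference frame \cite{BRS}.

\subsection{The complete invariant}

\begin{theorem}\label{thm:general}
Let $G$ be a compact Lie group and $V$ a real module. There are finitely many pencils $L_1,\dots,L_q$ of norm at most one such that, for all $x,y\in V$,
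\[
\tfrac12d(x,y)\le\max_l\Delta_{L_l}(x,y)\le d(x,y).
\]
\end{theorem}
\begin{proof}
The upper bound is \eqref{eq:weyl}. Suppose that no finite list satisfies the lower bound. Take as index set all pairs with $t=|x-y|=d(x,y)>0$. The sets $\{\Delta_L(x,y)<t/2\}$, for $\|L\|\le1$, have non-empty finite intersections, so they belong to one ultrafilter. Along it,
\begin{equation}\label{eq:contra}
\lim\Delta_L(x,y)/t\le\tfrac12\|L\|\quad\text{for every pencil }L.
\end{equation}
Apply the decomposition of Section \ref{sec:scales}, which changes no spectrum, and put
\[
X=\lim\,(x-x_{k-1})/t,\qquad Y=\lim\,(y-x_{k-1})/t .
\]
Then $X\in N_k$ and $|X-Y|=1$. The group $H_k$ fixes $x_{k-1}$, and $|x-hy|\ge t$ for all $h\in H_k$. So the $H_k$-orbits of $X$ and $Y$ are at distance one. Fix $c$ with $1/2<c<\sqrt{3/11}$. If $k=0$, Lemma \ref{lem:pair} for $G$ already contradicts \eqref{eq:contra}.

Let $k\ge1$. Since $|x-y|$ is minimal over the orbit, $y-x$ is orthogonal to $\fg x$. For $\gamma\in\fh_j$ we have $\gamma x/r_j=\gamma(x-x_{j-1})/r_j\to\gamma z_j$. Hence $Y-X$ is orthogonal to every $\fh_jz_j$. By \eqref{eq:split}, $X$ and $Y$ lie in $M\oplus N_k$, where $M=M_0\oplus\dots\oplus M_{k-1}$.

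The group $H_k$ acts trivially on $M$ and fixes no non-zero vector of $N_k$. Let $e$ and $B$ be given by Lemma \ref{lem:pair}. Every $H_k$-module is contained in the restriction of a $G$-module \cite{BtD}, so after padding with zeros we may assume that $B$ acts on a $G$-module. Proposition \ref{prop:lift} at level $k-1$, followed by (P), gives a pencil with
\[
\|L\|\le1+\eps,\qquad\lim\Delta_L(x,y)/t\ge c-\eps(|X|+|Y|).
\]
For small $\eps$ this contradicts \eqref{eq:contra}.
\end{proof}

On density matrices, the trace lets us merge these pencils into one.

\begin{theorem}\label{thm:optics}
For all $n$ and $m$ there is a $\Um$-pencil $\cL$ such that all density matrices $\rho,\sigma$ of at most $n$ photons in $m$ modes satisfy
\[
\tfrac12D(\rho,\sigma)\le\Delta_\cL(\rho,\sigma)\le D(\rho,\sigma).
\]
In particular, an interferometer takes $\rho$ to $\sigma$ if and only if $\cL(\rho)$ and $\cL(\sigma)$ have the same spectrum, counted with multiplicity.
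\end{theorem}
\begin{proof}
Put $\cL(\rho)=\bigoplus_l\big(L_l(\rho)+3l\tr\rho\big)$, with the pencils of Theorem \ref{thm:general}. Since $\|\rho\|_2\le1$, the spectra of the blocks lie in disjoint intervals. Thus $\Delta_\cL=\max_l\Delta_{L_l}$.
\end{proof}

This extends to states with unbounded photon number, such as coherent or squeezed states. Let $\Pi_n$ project onto at most $n$ photons, and put $\Delta_n=\max_l\Delta_{L_l}(\Pi_n\rho\Pi_n,\Pi_n\sigma\Pi_n)$, using the pencils for that cutoff.

\begin{corollary}
Any two states on the Fock space of $m$ modes satisfy $D/2\le\sup_n\Delta_n\le D$.
\end{corollary}
\begin{proof}
Truncation commutes with every interferometer, contracts the Hilbert--Schmidt norm, and converges in that norm. So the orbit distance between the truncated states is at most $D$ and tends to $D$. Apply Theorem \ref{thm:general}.
\end{proof}

\section{Examples}\label{sec:ex}

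\subsection{Mirror-image states}

The invariants listed in \cite{PGMG} are not complete, even when taken together. They are built from a basis $b_i$ of one-photon Hamiltonians and its multiphoton image $O_i$. Complex conjugation in the Fock basis multiplies $b_i$ and $O_i$ by the same sign. These signs cancel when indices are contracted in pairs, and they change the covariance matrix by a similarity. Conjugation also preserves each irreducible subspace of operators, because these subspaces have distinct dimensions. Hence all those invariants agree on $\rho$ and $\bar\rho$.

Now consider
\[
\ket\psi\propto a_1^\dagger\,(a_1^\dagger+a_2^\dagger)\,\big(2a_1^\dagger+(1+i)a_2^\dagger\big)\ket{0,0}.
\]
The state determines the Bloch vectors of its three factors, which are $(0,0,1)$, $(1,0,0)$ and $(2,2,1)/3$. An interferometer rotates these vectors, whereas conjugation reflects them. Their inner products $0,\frac13,\frac23$ are distinct, so a rotation onto the reflected set would have to preserve their order. This is impossible because their triple product is non-zero. Thus $\ket\psi$ cannot be converted into its conjugate, and the spectrum of $\cL$ detects this.

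\subsection{Polynomial invariants near a Fock state}

The failure of smooth invariants to satisfy lower Lipschitz bounds is a general phenomenon \cite{CIM}. In optics it worsens with the number of photons. For $n\ge3$ and $\theta\to0^+$, consider the normalized states
\[
\ket{n,0}+\theta v_1\ket{1,n-1}+\theta v_2\ket{0,n},\qquad v=(1,1)\ \text{ or }\ v=(1,e^{i\pi/(n-1)}).
\]
A phase shifter in the second mode acts on $v$ with weights $n-1$ and $n$. An invariant monomial in $v,\bar v$ therefore either depends only on $|v_1|$ and $|v_2|$, or has degree at least $2n-1$. By Taylor expansion, every polynomial invariant differs on the two states by $O(\theta^{2n-1})$.

However, $D\asymp\theta$. The density matrices are $\rho_0+\theta X+O(\theta^2)$ and $\rho_0+\theta Y+O(\theta^2)$, where $\rho_0=\ket{n,0}\bra{n,0}$ and $X,Y$ are normal to the orbit of $\rho_0$. Suppose that $D=o(\theta)$ along a sequence. The optimal interferometers then have the form $e^\gamma h$, with $h$ diagonal and $\gamma\to0$ off-diagonal. The tangential part of the error gives $\gamma=o(\theta)$, and the normal part then gives $X-hY\to0$. But no choice of phases relates the two vectors $v$.

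So any finite set of polynomial invariants, including a complete one as in \cite{Draux}, separates these states by only $O(D^{2n-1})$. The spectrum of $\cL$ separates them by at least $D/2$.

\subsection{A limit on the constant}

\begin{prop}
Let $n,m\ge2$. If a pencil satisfies $cD\le\Delta_L\le D$ on all $n$-photon density matrices, then $c\le1/\sqrt2$.
\end{prop}
\begin{proof}
Let $\rho_0$ be the maximally mixed $n$-photon state. Let $X\propto a_1^\dagger a_2+\mathrm{h.c.}$ and $Y\propto(a_1^\dagger a_2)^2+\mathrm{h.c.}$ have unit Hilbert--Schmidt norm on that sector. The orbit of $X$ consists of one-body operators, which are all orthogonal to $Y$. Hence $D(\rho_0+\theta X,\rho_0+\theta Y)=\sqrt2\,\theta$.

Let $B$ be the compression of $L$ to an eigenspace of $L(\rho_0)$. It is a pencil because $\rho_0$ is invariant. The bound $\Delta_L\le D$ and (P) give $\|B(X)\|,\|B(Y)\|\le1$. A phase shifter takes $X$ to $-X$, and another takes $Y$ to $-Y$, so both spectra are symmetric about zero. Thus $\lambda_i(B(X))$ and $\lambda_i(B(Y))$ never have opposite signs, and they differ by at most one. By (P), $\Delta_L(\rho_0+\theta X,\rho_0+\theta Y)\le\theta+o(\theta)$.
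\end{proof}

\section{Approximate state preparation}\label{sec:approx}

\subsection{An explicit pencil for a given target}

The loss of a constant factor can be confined to very small distances. For this we use an equivariant form of Lasserre's measure-based bounds \cite{Lasserre}, together with a moment estimate of the kind used by Barvinok \cite{Barvinok}.

Let $\cP_\ell\subset L^2(\Um)$ consist of the polynomials of degree at most $\ell$ in the entries of $S$. Its dimension is at most $K_\ell=\binom{m^2+\ell}\ell$. For a target $\sigma$, define a map from $\cP_\ell$ to operator-valued functions by
\[
(A_\sigma(\rho)f)(S)=f(S)\,\big(\varphi(S)^\dagger\rho\,\varphi(S)-\sigma\tr\rho\big).
\]
It is linear in $\rho$ and equivariant under left translations. Its range lies in the finite-dimensional space of operator-valued polynomials of degree at most $\ell+2n$ in $S$ and $\bar S$. So $\left(\begin{smallmatrix}0&A_\sigma^\dagger\\A_\sigma&0\end{smallmatrix}\right)$ is a pencil. It satisfies $\Delta\le D$ on states, because $\|A_\sigma(\rho-\rho')\|=\|\rho-\rho'\|_2$. The least singular value $a_\sigma(\rho)$ of $A_\sigma(\rho)$ is its eigenvalue in position $\dim\cP_\ell$.

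\begin{prop}\label{prop:explicit}
$D(\rho,\sigma)\le a_\sigma(\rho)\le D(\rho,\sigma)+\eta_\ell$, where $\eta_\ell=4n\sqrt{m\ln K_\ell/\ell}$.
\end{prop}
\begin{proof}
The lower bound holds pointwise in $S$. For the upper bound we may assume that the identity is an optimal interferometer. Take $f\propto(m+\tr S)^\ell$. Then $|f|^2\propto q^\ell$, where
\[
q(S)=|\langle\psi_1|\psi_S\rangle|^2,\qquad \psi_S=(1,S/\sqrt m)/\sqrt2\in\mathbb C^{m^2+1}.
\]
The Haar integral $\int q^\ell$ is the purity of $\int(\ket{\psi_S}\bra{\psi_S})^{\otimes\ell}$. This state has rank at most $K_\ell$, so $\int q^\ell\ge1/K_\ell$. Write $\mathbb E$ for the mean with density $|f|^2$. Jensen's inequality gives
\[
\mathbb E\,q=\frac{\int q^{\ell+1}}{\int q^\ell}\ge K_\ell^{-1/\ell}\ge1-\frac{\ln K_\ell}\ell .
\]
We also have $\|S-1\|_2^2\le4m(1-q)$ and $\|\varphi(S)^\dagger\rho\,\varphi(S)-\rho\|_2\le2n\|S-1\|_2$. The triangle inequality in $L^2$ finishes the proof.
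\end{proof}

\begin{corollary}\label{cor:add}
For every $\delta>0$, the pencil of Theorem \ref{thm:optics} can be chosen so that
\[
\max\{D/2,\ D-\delta\}\le\Delta_\cL\le D .
\]
\end{corollary}
\begin{proof}
Choose $\ell$ with $\eta_\ell\le\delta/3$, and a finite $\delta/3$-net of states $\omega$. Append their pencils to $\cL$ as further shifted blocks. If $\omega$ is within $\delta/3$ of $\sigma$, Proposition \ref{prop:explicit} gives $a_\omega(\rho)-a_\omega(\sigma)\ge D(\rho,\sigma)-\delta$.
\end{proof}

\subsection{Application to fidelities and heralded preparation}

For pure states, $D^2=2(1-F)$, where $F$ is the largest fidelity with the target that an interferometer can achieve. With the pencil of Corollary \ref{cor:add},
\[
\tfrac12\Delta_\cL^2\le1-F\le\min\big\{2\Delta_\cL^2,\ \tfrac12\Delta_\cL^2+\sqrt2\,\delta\big\}.
\]
The two spectra thus determine the optimal infidelity within a factor of four, however small it is.

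In a heralded scheme, let $\rho$ include the ancillas and let $\sigma$ be the target together with the heralding pattern. As observed in \cite{PGMG}, the success probability $p$ of an exact scheme is the fidelity of its output with $\sigma$. Therefore
\[
p\le F\le1-\tfrac12\Delta_\cL^2\le F+\sqrt2\,\delta .
\]
Any bound on $p$ obtained by estimating $D$ from below, such as that of \cite{PGMG}, is at least $F$. Ours is within $\sqrt2\,\delta$ of this limit for all inputs and targets at once. The best heralding probability may still be smaller than $F$, since heralding also requires the conditional state to be exact.

\section{Discussion and outlook}\label{sec:disc}

We have shown that spectra of linear equivariant maps contain all the information about exact state preparation with passive optics. One such spectrum also fixes the error of the best approximate preparation within a factor of two.

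The main limitation is size. The proof of Theorem \ref{thm:general} uses compactness and gives no bound on the dimension of $\cL$. The matrix can be found in principle. For a given finite list of $\Um$-modules, the existence of suitable pencils is a first-order statement about real numbers with algebraic coefficients. Quantifier elimination decides it and produces a solution if there is one \cite{BPR}, and Theorem \ref{thm:general} guarantees that a search through such lists ends. This is not a practical algorithm. By the hardness result of \cite{GJMM}, an efficient version for three photons would solve graph isomorphism efficiently. It remains possible that, for a fixed number of modes, a size polynomial in $n$ suffices.

The best universal constant is also open. The proof gives every value below $\sqrt{3/11}\approx0.52$, and Section \ref{sec:ex} excludes every value above $1/\sqrt2\approx0.71$. Proposition \ref{prop:lift} loses arbitrarily little, so the loss in the proof comes only from the single-pair problem of Lemma \ref{lem:pair}.

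Finally, for pure states our estimates translate directly into trace distance. For mixed states the translation costs a factor that depends on the dimension, and we do not know whether that factor is necessary.

\begin{thebibliography}{99}
\bibitem{PGMG} P. V. Parellada, V. Gimeno i Garcia, J. J. Moyano-Fern\'andez and J. C. Garcia-Escartin, \emph{Lie algebraic invariants in quantum linear optics}, arXiv:2409.12223.
\bibitem{Rodari} G. Rodari \emph{et al.}, \emph{Observation of Lie algebraic invariants in quantum linear optics}, arXiv:2505.03001.
\bibitem{MRO} P. Migda\l, J. Rodr\'iguez-Laguna, M. Oszmaniec and M. Lewenstein, \emph{Multiphoton states related via linear optics}, Phys. Rev. A \textbf{89}, 062329 (2014).
\bibitem{Draux} S. Draux, S. Perdrix, E. Jeandel and S. Mansfield, \emph{Invariants in linear optics}, arXiv:2509.02211.
\bibitem{Fran} T. Francalanci \emph{et al.}, \emph{Optimally engineering two-photon bosonic states with heralded linear optics}, arXiv:2612.35688.
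\bibitem{GJMM} A. Gheorghiu, D. Jacobs, S. Mehraban and A. Motamedi, \emph{Quantum state isomorphism problems for groups}, arXiv:2605.12615.
\bibitem{CIMP} J. Cahill, J. W. Iverson, D. G. Mixon and D. Packer, \emph{Group-invariant max filtering}, arXiv:2205.14039.
\bibitem{BT} R. Balan and E. Tsoukanis, \emph{G-invariant representations using coorbits: bi-Lipschitz properties}, arXiv:2308.11784.
\bibitem{BDMQV} B. Blum-Smith, H. Derksen, D. G. Mixon, Y. Qaddura and B. Vose, \emph{Estimating the Euclidean distortion of an orbit space}, arXiv:2506.04425.
\bibitem{CIM} J. Cahill, J. W. Iverson and D. G. Mixon, \emph{Towards a bilipschitz invariant theory}, arXiv:2305.17241.
\bibitem{DKMV} H. Derksen, I. Klep, V. Makam and J. Vol\v ci\v c, \emph{Ranks of linear matrix pencils separate simultaneous similarity orbits}, arXiv:2109.09418.
\bibitem{Bredon} G. E. Bredon, \emph{Introduction to Compact Transformation Groups} (Academic Press, 1972), Chapter VI.
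\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators} (Springer, 1976), Chapter II.
\bibitem{HJ} R. A. Horn and C. R. Johnson, \emph{Matrix Analysis}, 2nd ed. (Cambridge University Press, 2013), Section 4.5.
\bibitem{Kirwan} F. C. Kirwan, \emph{Partial desingularisations of quotients of nonsingular varieties and their Betti numbers}, Ann. of Math. \textbf{122}, 41 (1985).
\bibitem{BRS} S. D. Bartlett, T. Rudolph and R. W. Spekkens, \emph{Reference frames, superselection rules, and quantum information}, Rev. Mod. Phys. \textbf{79}, 555 (2007).
\bibitem{BtD} T. Br\"ocker and T. tom Dieck, \emph{Representations of Compact Lie Groups} (Springer, 1985), Chapter III.
\bibitem{Lasserre} J. B. Lasserre, \emph{A new look at nonnegativity on closed sets and polynomial optimization}, SIAM J. Optim. \textbf{21}, 864 (2011).
\bibitem{Barvinok} A. Barvinok, \emph{Estimating maximum by moments for functions on orbits}, arXiv:math/0201020.
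\bibitem{BPR} S. Basu, R. Pollack and M.-F. Roy, \emph{Algorithms in Real Algebraic Geometry}, 2nd ed. (Springer, 2006).
\bibitem{Higman} G. Higman, \emph{The units of group-rings}, Proc. London Math. Soc. \textbf{46}, 231 (1940).
\end{thebibliography}

\appendix
\section{Linearization of covariants}\label{app}

We prove \eqref{eq:schur}, using an equivariant version of Higman's linearization \cite{Higman}. Say that $P$ is a \emph{tame complement} of an equivariant Hermitian matrix function $L$, not necessarily linear, if \eqref{eq:schur} holds for a $G$-stable block decomposition.

This relation is transitive. Suppose that $P$ is a tame complement of $P_1$ with lower block $Z_1$, and that $P_1$ is one of $P_2$ with lower block $Z_2$. Then $P$ is a Schur complement of $P_2$. The combined lower block is congruent to $Z_1\oplus Z_2$ through a bounded unipotent matrix, so its inverse is $O(1/r_j)$. The combined map $J$ is the product $J_2J_1$, so it is bounded.

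Let $\Phi:V'\to\Herm(E)$ be a covariant of degree at most $N$, and put $\hat E=\bigoplus_{l=0}^NV'^{\otimes l}\otimes E$. Let $I:E\to\hat E$ be the inclusion of the first summand. Let $X(q)$ send $\psi$ to $q\otimes\psi$, and the last summand to zero. The homogeneous parts of $\Phi$ define an equivariant linear map $T:\hat E\to E$ with $\Phi(q)=TR(q)^{-1}I$, where $R=1-X$. Since $X(q)$ is nilpotent, $R^{-1}$ is polynomial. The affine covariant
\[
\Lambda(q)=\begin{pmatrix}0&I^\dagger&T\\I&0&-2R(q)\\T^\dagger&-2R(q)^\dagger&0\end{pmatrix}
\]
has Schur complement $\frac12(\Phi+\Phi^\dagger)=\Phi$ on $E$, and its lower $2\times2$ block has a polynomial inverse.

We now show, by induction on $i\le j$, that $s_i\Phi(q_i)$ is a tame complement of a pencil in $(w,s)$ for every Hermitian covariant $\Phi$, where
\[
q_i=(p_i,\ s_{i+1}/s_i,\dots,s_j/s_i).
\]
At $\xi_j$ the vector $q_i$ is bounded and $s_i\gtrsim r_j$. So $s_i\Phi(q_i)$ is a tame complement of $s_i\Lambda(q_i)$. The latter is linear in $s_i,\dots,s_j$, in $F_i$ and, if $i>0$, in $s_ip_{i-1}$. For $i=0$ it is a pencil. For $i>0$, recall that $F_i$ is $s_{i-1}$ times a covariant of $p_{i-1}$. Hence $s_i\Lambda(q_i)=s_{i-1}\Phi'(q_{i-1})$ for a Hermitian covariant $\Phi'$, and the induction hypothesis and transitivity apply. The case $i=j$ is \eqref{eq:schur}.

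\end{document}
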